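\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\rr}{\mathsf r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Prescribing $Q$- and $T$-Curvature]{On Prescribing $Q$- and $T$-Curvature\\ on Four-Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

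\begin{abstract}
We prescribe simultaneously the $Q$-curvature of a compact four-manifold and the $T$-curvature of its boundary, within a conformal class and with minimal boundary. We assume that the Paneitz--Chang--Qing operator has only constants in its kernel, and that the total curvature is positive and not a multiple of $4\pi^2$. We first prove compactness for solutions of bounded Morse index. Then, by a min-max scheme built on boundary barycenters, we show that any positive function on the manifold and any function on the boundary, with no sign condition, are realized together. In particular, each such class contains a metric with $Q\equiv1$ and $T\equiv c$, for every real $c$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian four-manifold with smooth nonempty boundary. After a conformal change we may assume that $\pa M$ is minimal. Given smooth functions $F>0$ on $M$ and $D$ on $\pa M$, we study the problem
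\begin{equation}\label{eq:main}
\begin{cases}
P^4_gu+2Q_g=2Fe^{4u}&\text{in }M,\\
P^3_gu+T_g=De^{3u}&\text{on }\pa M,\\
\pa_\nu u=0&\text{on }\pa M.
\end{cases}
\end{equation}
Here $\nu$ is the outer normal, $P^4_g$ is the Paneitz operator, and $Q_g$ is the $Q$-curvature, equal to $3$ on the unit sphere. The boundary operator $P^3_g$ and the curvature $T_g$ are those of Chang and Qing \cite{CQ}. A function $u$ solves \eqref{eq:main} exactly when $e^{2u}g$ has $Q$-curvature $F$, $T$-curvature $D$ and minimal boundary.

On $\cH:=\{u\in H^2(M):\pa_\nu u=0\}$ consider the symmetric form
\[
\cP(u,v)=\int_M\Big(\Delta u\,\Delta v+\big(\tfrac23R_gg-2\,\mathrm{Ric}_g\big)(\nabla u,\nabla v)\Big)dv_g-2\int_{\pa M}L_g(\nabla u,\nabla v)\,d\sigma_g,
\]
where $L_g$ is the second fundamental form. If $u,v\in\cH$ and $u$ is smooth, then $\cP(u,v)=\int_MvP^4_gu+2\int_{\pa M}vP^3_gu$; see \cite{CQ,Nd1}. This is all we need to know about the two operators. Set
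\[
\ell(v)=\int_MQ_gv+\int_{\pa M}T_gv,\qquad \kappa=\ell(1),\qquad \mu_u=Fe^{4u}dv_g+De^{3u}d\sigma_g .
\]
The weak form of \eqref{eq:main} is
\begin{equation}\label{eq:weak}
\cP(u,v)+2\ell(v)=2\int v\,d\mu_u\qquad\text{for all }v\in\cH .
\end{equation}
In particular $\mu_u(M)=\kappa$. Equation \eqref{eq:weak} is the Euler--Lagrange equation of the case $\tau=0$ of the functionals
\[
\cI_\tau(u)=\cP(u,u)+\tau\int_M(\Delta u)^2+4\ell(u)-\int_MFe^{4u}-\frac43\int_{\pa M}De^{3u},\qquad \tau\ge0 .
\]
We work under the conformally invariant assumption
\begin{equation}\tag{H}\label{H}
\cP(u,\cdot)=0\ \text{ only for constant }u,\qquad \kappa\in(0,\infty)\setminus4\pi^2\N .
\end{equation}
The form $\cP$ may have negative eigenvalues, and $\kappa$ may be large. For instance, take the product of a closed hyperbolic surface and a hyperbolic surface with geodesic boundary, with Euler characteristics $\chi_1,\chi_2$. Then $\kappa=\frac{4\pi^2}3\chi_1\chi_2$, and \eqref{H} holds if $3\nmid\chi_1\chi_2$ and $\frac23$ is not a Neumann eigenvalue of $-\Delta$.

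On closed four-manifolds, metrics of constant $Q$-curvature were found by Chang and Yang \cite{CY} in the coercive case. Djadli and Malchiodi \cite{DM} treated all non-resonant classes with trivial kernel. In the presence of a boundary, Ndiaye proved the analogous theorems when one of the two curvatures is zero: constant $Q$ with $T=0$ in \cite{Nd1}, and constant $T$ with $Q=0$ in \cite{Nd2}. For the resonant problem with $T=0$ see \cite{AKN}, and for prescribed $T$-curvature on the ball see \cite{HNSW}.

Prescribing both curvatures is the fourth-order counterpart of a question of Han and Li \cite{HL}, who asked for scalar curvature $1$ and an arbitrary constant mean curvature; see also \cite{CRS}. The work on \eqref{eq:main} with two nonzero curvatures that we know of concerns model geometries. Cruz-Bl\'azquez and DelaTorre obtained existence under symmetry \cite{CD1} and obstructions \cite{CD2} on the hemisphere, and Sun, Wang and Zhang \cite{SWZ} proved classification results on the ball. To our knowledge, existence was open for $\kappa>4\pi^2$, even when $F$ and $D$ are positive constants.

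Our first result is a compactness theorem.

\begin{theorem}\label{thm:cpt}
Assume \eqref{H} and $F>0$. Let $\tau_k\ge0$ with $\tau_k\to0$, and let $u_k$ be a critical point of $\cI_{\tau_k}$. Suppose that the Morse indices of the $u_k$ are bounded, or that $D\ge0$. Then a subsequence of $u_k$ converges in $C^1(M)$ to a smooth solution of \eqref{eq:main}.
\end{theorem}

When $D$ is negative somewhere, the identity $\mu_u(M)=\kappa$ bounds neither the volume nor the area. We recover a bound from the Morse index, using that the two nonlinearities have different exponents. The use of the index against unbounded masses comes from the two-dimensional works \cite{LMR,BR}. Theorem \ref{thm:cpt} puts no condition on the zero set of $D$, and the boundary need not be umbilic.

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. For every smooth $F>0$ on $M$ and every smooth $D$ on $\pa M$, problem \eqref{eq:main} has a smooth solution. In particular, for every $c\in\R$ the conformal class of $g$ contains a metric with $Q\equiv1$, $T\equiv c$ and minimal boundary.
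\end{theorem}

The condition $\kappa>0$ is necessary for $D=0$. The statement also fails on the hemisphere, where $\kappa=4\pi^2$, because of the Kazdan--Warner obstructions of \cite{CD2}. We do not treat $\kappa\le0$, the resonant values of $\kappa$, or the case $F\equiv0$ of \cite{Nd2}.

The proof rests on an idea that Hu, Jevnikar and Moon \cite{HJM} use for the Toda system on surfaces with boundary; related arguments appear in \cite{Ba,BR}. A boundary point has half the weight of an interior point. Low sublevels of the energy contain both kinds of concentration, but one need not describe them. It is enough to map into them the configurations supported on the boundary, together with the negative eigendirections, and to show that this map is nontrivial in homology. In our problem the weights are
\[
\varrho(x)=8\pi^2\ \text{ for }x\in M\setminus\pa M,\qquad \varrho(x)=4\pi^2\ \text{ for }x\in\pa M .
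\]
In \cite{HJM} nontriviality follows from retractions onto boundary curves, which do not exist on a general four-manifold. We use instead that a configuration with the largest possible number of points must lie entirely on the boundary. This allows finitely many moments to detect the top class modulo $2$ of the boundary barycenters. Such top classes go back to \cite{BC,DM}, and the full spaces of weighted barycenters are studied in \cite{AKN,AK}. As in \cite{HJM}, boundary blow-up is analysed by even reflection.

Section \ref{sec:blow} contains the proof of Theorem \ref{thm:cpt}. In Section \ref{sec:sub} we study the low sublevels and construct a linking. Theorem \ref{thm:main} is proved in Section \ref{sec:ex}.

\medskip
{\bf Notations.} We write $\|u\|=\|\Delta u\|_{L^2}$, which is a Hilbert norm on the space $\cH_0$ of functions in $\cH$ with mean $\bar u=0$. We set $\cH^p=\{u\in W^{2,p}(M):\pa_\nu u=0\}$ and
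\[
W(u)=\int_Me^{4u},\qquad S(u)=\int_{\pa M}e^{3u},\qquad \|u\|_*=\|u\|_{H^2}+\|u\|_{L^\infty}.
\]
Since $H^2\subset W^{1,4}$, we have $\|uv\|_*\le C\|u\|_*\|v\|_*$.

Near $\pa M$ we use Fermi coordinates $(\bar x,t)$, in which $g=dt^2+g_{ab}(\bar x,t)d\bar x^ad\bar x^b$. The double $\tM$ carries the doubled Lipschitz metric, its distance $d$, and the reflection $y\mapsto y^*$. Open balls are denoted by $B(y,r)$.

For $y\in M$ and $0<r\le r_0$, with $r_0$ small and fixed, $\chi_{y,r}\in\cH$ is a smooth cut-off with values in $[0,1]$. It equals $1$ on $B(y,r/8)$, is supported in $B(y,r)$, and satisfies $|\nabla^j\chi_{y,r}|\le Cr^{-j}$ for $j\le2$. Near $\pa M$ one takes it even in $t$. Note that $\|\chi_{y,r}\|_*\le C$. We pass to subsequences without relabelling.

\section{Blow-up analysis}\label{sec:blow}

Let $u_k$ be as in Theorem \ref{thm:cpt}. After division by $1+\tau_k$, its equation is \eqref{eq:weak} with $\ell$, $F$, $D$ and the lower order terms of $\cP$ multiplied by $(1+\tau_k)^{-1}$. This factor tends to $1$, and every estimate below is uniform with respect to it for large $k$. We therefore suppress it and write $u=u_k$, $\mu=\mu_{u_k}$. Constants do not depend on $k$.

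We start with two facts on the linear problem.

\begin{lemma}\label{lem:lin}
Let $1<p<\infty$, and let $\cE$ be a bounded linear functional on $\cH^{p'}$ with $\cE(1)=0$. There is a unique $w\in\cH^p$ with $\bar w=0$ and $\cP(w,\cdot)=\cE$. Moreover $\|w\|_{W^{2,p}}\le C_p\|\cE\|$.
\end{lemma}

\begin{proof}
By the $L^p$ theory of the Neumann problem, $\Delta$ is an isomorphism between the zero-mean subspaces of $\cH^p$ and $L^p$. So $\int\Delta w\,\Delta v$ is a perfect pairing between the zero-mean subspaces of $\cH^p$ and $\cH^{p'}$. The other terms of $\cP$ factor through the compact map $w\mapsto\nabla w\in L^p(M)\times L^p(\pa M)$. Hence $w\mapsto\cP(w,\cdot)$ is Fredholm of index zero. For $p\ge2$ it is injective by \eqref{H}, and the case $p<2$ follows by taking adjoints.
\end{proof}

For $u\in\cH$, the function $e^u$ and its trace lie in every $L^p$, by Lemma \ref{lem:adams} below and a partition of unity. Thus a solution of \eqref{eq:weak} belongs to every $\cH^p$, and \eqref{eq:weak} holds for all $v\in\cH^q$ with $q>1$. The solution is then smooth by elliptic regularity \cite{ADN}.

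Split $M$ into finitely many Borel pieces, each with closure inside one chart that is either a Fermi chart or disjoint from $\pa M$. For $y$ in a piece, let $|\cdot|_y$ be the norm defined by the matrix $g(y)$. Let $\eta$ be a cut-off supported in the chart, equal to $1$ near the closure of the piece, and even in $t$ in a Fermi chart. For $0\le s\le1$ put
\[
\Gamma_{y,s}(x)=-\frac{\eta(x)}{16\pi^2}\Big[\log\big(s^2+|x-y|_y^2\big)+\log\big(s^2+|x-y^*|_y^2\big)\Big],
\]
omitting the second logarithm in interior charts. In a Fermi chart this function is even in $t$, so $\Gamma_{y,s}\in\cH^{3/2}$.

\begin{lemma}\label{lem:par}
For $v\in\cH^3$,
\[
\cP(\Gamma_{y,s},v)=\int v\,d\alpha_{y,s}+\cE_{y,s}(v),\qquad |\cE_{y,s}(v)|\le C\|v\|_{W^{2,3/2}} .
\]
Here $\alpha_{y,0}=\delta_y$, and for $s>0$, $\alpha_{y,s}$ is a probability measure with density at most $Cs^4(s+d(\cdot,y))^{-8}$.
\end{lemma}

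\begin{proof}
Write $d=d(\cdot,y)$, and let $\Delta_y$ and $dx_y$ be the Laplacian and volume element of the constant metric $g(y)$. Since $|x-y^*|_y\ge|x-y|_y$ on $M$, we have $|\nabla^j\Gamma_{y,s}|\le Cd^{-j}$ for $j=1,2$. Freezing the coefficients at $y$ gives
\[
\Big|\cP(\Gamma_{y,s},v)-\int_M\Delta_y\Gamma_{y,s}\,\Delta_yv\,dx_y\Big|\le C\int_M\Big(\frac{|\nabla^2v|}d+\frac{|\nabla v|}{d^2}\Big)+C\int_{\pa M}\frac{|\nabla v|}d .
\]
The right side is at most $C\|v\|_{W^{2,3/2}}$, because $W^{1,3/2}$ embeds in $L^{12/5}(M)$ and in $L^{9/5}(\pa M)$.

In $\R^4$ we have $-\frac1{16\pi^2}\Delta^2\log(s^2+|x|^2)=a_s$, where $a_0=\delta_0$ and $a_s=\frac6{\pi^2}s^4(s^2+|x|^2)^{-4}$ has integral one. Extend $v$ evenly, which preserves $W^{2,3}$, and integrate by parts. The frozen integral becomes $\int_{\R^4}\eta\,a_s(x-y)\,v\,dx_y+O(\|v\|_{L^1})$, with $a_s$ taken in the metric $g(y)$. The measure that appears here has mass $1-O(s^4)$, bounded away from zero. Normalizing it and folding it back to $M$ produces a further error $O(\|v\|_{L^1})$.
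\end{proof}

Next we extract information from the Morse index. The greedy construction below is in the spirit of the eigenvalue bounds of \cite{Ko,GNS}.

\begin{lemma}\label{lem:index}
We have $W(u)\le C$, and $\big|\int\psi\,d\mu\big|\le C\|\psi\|_*$ for every continuous $\psi\in\cH$.
\end{lemma}

\begin{proof}
If $D\ge0$, then $\mu$ is a positive measure of mass $\kappa$ and there is nothing to prove. So let the indices be at most $N_0$. Half the second variation is $\cP(\phi,\phi)-\int\phi^2d\omega$, where
\[
\omega=8Fe^{4u}dv_g+6De^{3u}d\sigma_g=6\mu+2Fe^{4u}dv_g .
\]
We claim that for every continuous $\theta\in\cH$,
\begin{equation}\label{eq:theta}
\int\theta^2d\omega\le C\|\theta\|_*^2 .
\end{equation}
Granting this, the choice $\theta=1$ bounds $6\kappa+2\int Fe^{4u}$, hence $W(u)$. If $\|\psi\|_*\le1$, the choices $\theta=\sqrt{2\pm\psi}$ and the inequality $\omega(M)\ge0$ give $|\int\psi\,d\omega|\le C$. The lemma follows.

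To prove \eqref{eq:theta}, fix for each scale $r=2^{-m}r_0$ a finite family of smooth functions $b_\alpha\in\cH$ with the following properties:
\begin{itemize}
\item $\sum_\alpha b_\alpha^4=1$, and $|\nabla^jb_\alpha|\le Cr^{-j}$ for $j\le2$;
\item each support has diameter at most $r$;
\item a set of diameter at most $2r$ meets at most $C_0$ supports.
\end{itemize}
One obtains such a family by normalizing the functions $\chi_{z,r/2}$, with $z$ in a maximal $r/16$-separated set. We take $C_0$ larger than the number of functions at scale $r_0$.

Let $\|\theta\|_*\le1$, and suppose that $\int\theta^2d\omega\ge(N_0+1)C_0\delta$ for some $\delta>0$. Put $\theta_0=\theta$. Assume that $i\le N_0$ and that $\theta_i$ has been defined, with
\[
\int\theta_i^2d\omega\ge(N_0+1-i)C_0\delta .
\]
Then some function $b$ at scale $r_0$ satisfies $\int b^4\theta_i^2d\omega\ge\delta$. No function at a very small scale does, since $\omega$ has bounded densities for fixed $k$. Choose such a $b$ at the smallest possible scale $r$. Let $\mathcal J$ index the functions at scale $r/2$ whose supports meet $\supp b$, so that $|\mathcal J|\le C_0$. Set
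\[
\phi_i=b^2\theta_i,\qquad \beta=\Big(\sum_{\alpha\notin\mathcal J}b_\alpha^4\Big)^{1/2},\qquad \theta_{i+1}=\beta\,\theta_i .
\]
By the minimality of $r$, we have $\int\theta_{i+1}^2d\omega\ge\int\theta_i^2d\omega-C_0\delta$, so the construction can be continued.

The map $(b_\alpha)\mapsto(\sum b_\alpha^4)^{1/2}$ is homogeneous of degree two and of class $C^{1,1}$. Hence $\beta\in\cH$ and $|\nabla^j\beta|\le Cr^{-j}$ for $j\le2$. Moreover $\beta=1$ outside a set of diameter $2r$, so $\|\beta\|_*\le C$. Finally, $\beta$ vanishes near $\supp b$.

We obtain functions $\phi_0,\dots,\phi_{N_0}\in\cH$ with disjoint supports, such that $\int\phi_i^2d\omega\ge\delta$ and $\cP(\phi_i,\phi_i)\le C_1$. The constant $C_1$ does not depend on $\delta$. If $\delta>C_1$, the second variation is negative on their span, which is impossible. This proves \eqref{eq:theta}.
\end{proof}

From now on $u$ is extended evenly to $\tM$.

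\begin{lemma}\label{lem:vol}
There are $R_0,c_0>0$ with the following property. If $s=e^{-u(y)}\le r_0$ and $u\le u(y)+1$ on $B(y,s)$, then $\int_{B(y,R_0s)}e^{4u}\ge c_0$.
\end{lemma}

\begin{proof}
By symmetry we may take $y\in M$. Put $\Psi=\Gamma_{y,0}-\Gamma_{y,s}$. The functional $\cE_{y,0}-\cE_{y,s}$ vanishes on constants. By Lemma \ref{lem:lin} it equals $\cP(w,\cdot)$ for some $w$ with $\|w\|_*\le C\|w\|_{W^{2,3}}\le C$. Lemma \ref{lem:par} and \eqref{eq:weak} give
\[
u(y)-\int u\,d\alpha_{y,s}=\cP(\Psi-w,u)=2\int(\Psi-w)\,d\mu-2\ell(\Psi-w).
\]
Let $\chi=\chi_{y,s}$ and $d=d(\cdot,y)$. We have $0\le\Psi\le C\log(1+s^2/d^2)$, and $e^u\le C/s$ on $\supp\chi$. Hence $\ell(\Psi)$ and $\int\chi\Psi\,d|\mu|$ are bounded. For $d\ge s/8$ and $j\le2$ we have $|\nabla^j\Psi|\le Cs^2d^{-2-j}$, so $\|(1-\chi)\Psi\|_*\le C$. Lemma \ref{lem:index} now yields $u(y)\le\int u\,d\alpha_{y,s}+C$. By Jensen's inequality, for every $R\ge1$,
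\[
s^{-4}\le C\int e^{4u}d\alpha_{y,s}\le Cs^{-4}\Big(\int_{B(y,Rs)}e^{4u}+R^{-8}W(u)\Big).
\]
Since $W(u)\le C$, it suffices to take $R$ large.
\end{proof}

We can now select the concentration points, by the method of \cite{LiS,DR,Ma}, and bound the total variation of $\mu$.

\begin{lemma}\label{lem:sel}
Suppose that $\max u_k\to\infty$. There are $n\ge1$ and points $x^j=x^j_k\in\tM$, $1\le j\le n$, such that, with $s^j=e^{-u(x^j)}$ and $\rr(x)=\min_jd(x,x^j)$:
\begin{enumerate}
\item[(a)] $s^j\to0$, and $d(x^i,x^j)/s^j\to\infty$ for $i\ne j$;
\item[(b)] $u\le u(x^j)+o(1)$ on $B(x^j,Rs^j)$, for each fixed $R$;
\item[(c)] $\rr\,e^u\le C$ on $\tM$.
\end{enumerate}
Moreover $|\mu|(M)\le C$.
\end{lemma}

\begin{proof}
Let $x^1$ be a maximum point of $u$. Suppose that $x^1,\dots,x^m$ satisfy (a) and (b), but that $\max\rr\,e^u\to\infty$. Let $x^{m+1}$ attain this maximum. Then $\rr(x^{m+1})/s^{m+1}\to\infty$, and maximality gives (b) at $x^{m+1}$. For $j\le m$, property (b) bounds $\rr\,e^u$ on $B(x^j,Rs^j)$, so $d(x^{m+1},x^j)/s^j\to\infty$. Thus (a) and (b) persist. The balls $B(x^j,R_0s^j)$ are disjoint for large $k$. By Lemmas \ref{lem:index} and \ref{lem:vol} the process stops, and then (c) holds.

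It remains to bound $\int_{\pa M}|D|e^{3u}$. For this purpose we may reflect each $x^j$ into $M$, which does not change $\rr$ on $\pa M$. Extend $D$ to a function on $M$ with Lipschitz constant at most $L_D>0$, and put $r_j=\min\{r_0,|D(x^j)|/L_D\}$. If $r_j>0$, then $D$ does not change sign on $B(x^j,r_j)$. With $\chi=\chi_{x^j,r_j}$, Lemma \ref{lem:index} gives
\[
\int_{\pa M}\chi|D|e^{3u}=\Big|\int\chi\,d\mu-\int_M\chi Fe^{4u}\Big|\le C .
\]
At boundary points outside all the balls $B(x^j,r_j/8)$ we have $|D|\le C\rr$. There $|D|e^{3u}\le C\rr^{-2}$ by (c), and $\int_{\pa M}\rr^{-2}\le C$.
\end{proof}

Let $\tmu$ be the sum of $\mu$ and its reflection. It has density $Fe^{4u}$ on $\tM$, density $2De^{3u}$ on $\pa M$, and total mass $2\kappa$.

\begin{lemma}\label{lem:rep}
In the situation of Lemma \ref{lem:sel}, there are uniformly bounded and equicontinuous functions $h=h_k$ such that, for $x,x'\in\tM$,
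\begin{equation}\label{eq:rep}
u(x)-u(x')=\frac1{4\pi^2}\int_{\tM}\log\frac{d(x',y)}{d(x,y)}\,d\tmu(y)+h(x)-h(x').
\end{equation}
\end{lemma}

\begin{proof}
Let $w=2\int\Gamma_{y,0}\,d\mu(y)\in\cH^{3/2}$. For $v\in\cH^3$,
\[
\cP(u-w,v)=-2\ell(v)-2\int\cE_{y,0}(v)\,d\mu(y),
\]
and the right side is at most $C\|v\|_{W^{2,3/2}}$ in absolute value. Apply Lemma \ref{lem:lin}, with $p=3$ for existence and $p=3/2$ for uniqueness. It shows that $u-w$ is bounded in $W^{2,3}\subset C^{2/3}$ up to an additive constant.

The doubled metric is continuous, so $|x-y|_y/d(x,y)\to1$ uniformly as $d(x,y)\to0$, and likewise with $y^*$ in place of $y$. Therefore $\Gamma_{y,0}(x)+\frac1{8\pi^2}\log\big(d(x,y)d(x,y^*)\big)$ is bounded and equicontinuous in $x$, uniformly in $y$. This gives \eqref{eq:rep} on $M$, and then on $\tM$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:mass}
For each $j$, the measures $\tmu$, rescaled by $1/s^j$ around $x^j$, converge locally to a finite signed measure $m_j$ on $\R^4$ with $m_j(\R^4)=8\pi^2$.
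\end{lemma}

\begin{proof}
Let $p=\lim x^j$. Take a chart of $\tM$ in which the metric is Euclidean at $p$, choosing a Fermi chart if $p\in\pa M$. Put $U_k(z)=u(x^j+s^jz)+\log s^j$. Then $U_k(0)=0$, and $U_k\le o(1)$ locally. So the rescaled measures have locally bounded densities.

In \eqref{eq:rep} with $x'=x^j$ and $x=x^j+s^jz$, the region $d(y,x^j)\ge Rs^j$ contributes $O(|z|/R)$ when $R\gg|z|$. The terms in $h$ contribute $o(1)$. It follows that $U_k$ converges locally uniformly to a function $U\le0$ with
\[
U(z)=\frac1{4\pi^2}\int\log\frac{|y|}{|z-y|}\,dm(y),\qquad m=F(p)e^{4U}dy+2D(p)e^{3U}d\sigma_P .
\]
Here $\sigma_P$ is the area measure of the hyperplane $P$ to which the rescaled boundary converges. This term is absent if the rescaled boundary escapes to infinity. Both parts of $m=m_j$ are finite, by Lemmas \ref{lem:index} and \ref{lem:sel}. Write $\mathsf m=m(\R^4)$.

The densities of $m$ are bounded, so $U\in C^1$ and $\nabla U(z)=-\frac1{4\pi^2}\int\frac{z-y}{|z-y|^2}dm(y)$. Fix $z_0\in P$, or any $z_0$ if $P$ is absent. Let $Z_R(z)=\beta(|z-z_0|/R)(z-z_0)$, where $\beta$ is a compactly supported cut-off equal to $1$ near $0$. These fields are uniformly Lipschitz and tangent to $P$. Integrating by parts in $\R^4$ and in $P$, we find that $\int Z_R\cdot\nabla U\,dm\to-\mathsf m$ as $R\to\infty$. On the other hand, by symmetrization and dominated convergence,
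\[
\int Z_R\cdot\nabla U\,dm=-\frac1{8\pi^2}\iint\frac{(Z_R(z)-Z_R(y))\cdot(z-y)}{|z-y|^2}\,dm(y)\,dm(z)\longrightarrow-\frac{\mathsf m^2}{8\pi^2}.
\]
Hence $\mathsf m\in\{0,8\pi^2\}$.

The mean of $\log|z-y|$ over $\{|z|<R\}$ is $\log\max\{R,|y|\}+O(1)$. So the mean of $U$ over this ball is $-\big(\frac{\mathsf m}{4\pi^2}+o(1)\big)\log R$. If $\mathsf m=0$, Jensen's inequality gives $\int_{|z|<R}e^{4U}\ge R^{4-o(1)}$, which contradicts the finiteness of the volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
Suppose first that $u_k$ is bounded above. By Lemma \ref{lem:lin}, $u_k-\bar u_k$ is bounded in every $W^{2,p}$. Since $\mu(M)=\kappa>0$, the means $\bar u_k$ are bounded below. So a subsequence converges in $C^1$, and weakly in $H^2$, to a solution.

Suppose now that $\max u_k\to\infty$. Choose $R_1\ge2$ such that $|m_j|(\{|z|\ge R_1\})<\pi^2/2$ for all $j$. Fix $R\ge R_1$. Call the balls $B(x^j,Rs^j)$ the cores, and let $\Omega$ be the complement of their union. For large $k$,
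\begin{equation}\label{eq:core}
\tmu(B(x^j,t))\ge7\pi^2\qquad\text{for }R_1s^j\le t\le Rs^j .
\end{equation}
We show that $|\tmu|(\Omega)\le CR^{-3/2}$ for large $R$ and then large $k$. In the rest of the proof, constants do not depend on $R$.

Let $x\in\Omega$, and let $x^j$ be a nearest point, so that $\rr(x)=d(x,x^j)$. The function
\[
y\longmapsto\log\frac{d(x^j,y)}{d(x,y)}+\log^+\frac{\rr(x)}{\max\{s^j,d(x^j,y)\}}
\]
is bounded, except on two balls. On $B(x^j,s^j)$ it equals $\log(d(x^j,y)/s^j)+O(1)$, and there $e^u\le C/s^j$. On $B(x,\rr(x)/2)$ it equals $\log(\rr(x)/d(x,y))+O(1)$, and there $e^u\le C/\rr(x)$. Its integral against $|\tmu|$ is therefore bounded. By \eqref{eq:rep} and Fubini's theorem,
\begin{equation}\label{eq:radial}
u(x)-u(x^j)=-\frac1{4\pi^2}\int_{s^j}^{\rr(x)}\tmu(B(x^j,t))\,\frac{dt}t+O(1).
\end{equation}

Put $\mathsf N(r)=|\tmu|(\Omega\cap\{\rr\le r\})$. Suppose that $\mathsf N(r)\le\pi^2$ and $\rr(x)\le2r$. Consider $t\in[Rs^j,\rr(x)/2]$ that is not within a factor $2$ of any distance $d(x^i,x^j)$. By Lemma \ref{lem:sel}(a), each core is contained in $B(x^j,t)$ or disjoint from it. The rest of $B(x^j,t)$ lies in $\Omega\cap\{\rr\le r\}$. So $\tmu(B(x^j,t))\ge6\pi^2$ by \eqref{eq:core}.

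Using \eqref{eq:core} again, this lower bound holds on $[s^j,\rr(x)]$ outside a set of bounded $dt/t$-measure. On that set we use $|\tmu|(\tM)\le C$. Then \eqref{eq:radial} gives
\[
e^{u(x)}\le C(s^j)^{1/2}\,d(x,x^j)^{-3/2}.
\]
Integrating the fourth power of this bound over $\tM$ and its third power over $\pa M$, outside the cores, we get $\mathsf N(2r)\le CR^{-3/2}$. For large $R$ this is at most $\pi^2$. Since $\mathsf N(r)=0$ for small $r$, induction on dyadic $r$ gives $|\tmu|(\Omega)\le CR^{-3/2}$.

Now let $k\to\infty$ and then $R\to\infty$. Lemma \ref{lem:mass} gives $2\kappa=8\pi^2n$, which contradicts \eqref{H}.
\end{proof}

\section{Analysis of sublevels}\label{sec:sub}

Let $K\ge0$ be the integer with $4\pi^2K<\kappa<4\pi^2(K+1)$. Let $E\subset\cH_0$ be the span of the eigenfunctions of $\cP$, relative to $L^2$, with negative eigenvalues. They are smooth, and $I=\dim E$ is finite. We write $|w|$ for the $L^2$ norm on $E$, and $\Pi$ for the $L^2$-orthogonal projection onto $E$. By \eqref{H}, $\cP(u,u)\ge c\|u\|^2$ on $\cH_0\cap\ker\Pi$.

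We first remove the constants, as is done on surfaces in \cite{BL}. For $u\in\cH$, the function $t\mapsto\cI_0(u+t)$ tends to $-\infty$ as $t\to\pm\infty$. At any of its critical points, the second derivative equals $-4\big(\int Fe^{4(u+t)}+3\kappa\big)<0$. So it has a unique critical point $t(u)$, which is a nondegenerate maximum. The functional
\[
J(u):=\max_{t\in\R}\cI_0(u+t)
\]
is therefore smooth, and it is invariant under the addition of constants.

Let $\fn(u)$ be the number for which
\[
\fp_u=e^{4(u-\fn(u))}dv_g+e^{3(u-\fn(u))}d\sigma_g
\]
is a probability measure. Taking $t=-\fn(u)$ in the definition of $J$ gives
\begin{equation}\label{eq:Jlow}
J(u)\ge\cP(u,u)+4\ell(u)-4\kappa\,\fn(u)-C .
\end{equation}
Substituting $z=e^tW(u)^{1/4}$ and using Young's inequality gives
\begin{equation}\label{eq:Jup}
J(u)\le\cP(u,u)+4\ell(u)-\kappa\log W(u)+C\big(1+S(u)^4W(u)^{-3}\big).
\end{equation}

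We need a local form of Adams' inequality \cite{Ad} and of its trace version. Both exponential terms obey the same bound. We include the short proof, which uses Hedberg's splitting \cite{He}.

\begin{lemma}\label{lem:adams}
For $x\in M$ and $\eps>0$ there are $r,C>0$ such that every $f\in\cH$ supported in $B(x,r)$ satisfies
\[
\max\Big\{\frac14\log W(f),\ \frac13\log S(f)\Big\}\le\frac{1+\eps}{4\varrho(x)}\|f\|^2+C .
\]
\end{lemma}

\begin{proof}
Let $v\in H^2_0(B_1)$, where $B_1$ is the unit ball of $\R^4$, with $\|\Delta v\|_{L^2}=1$. Let $\sigma_4$ be Lebesgue measure on $B_1$, and $\sigma_3$ the area measure on a hyperplane section. In the bound $|v|\le\frac1{4\pi^2}|\cdot|^{-2}*|\Delta v|$, split the kernel at radius $\delta$. The far part is at most $\big(\frac1{8\pi^2}\log\frac2\delta\big)^{1/2}$. By the Cauchy--Schwarz inequality and Fubini's theorem, the near part $v_\delta$ satisfies $\int v_\delta^2\,d\sigma_q\le C\delta^q$ for $q=3,4$. Hence
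\[
\sigma_q(\{|v|>1+t\})\le Ce^{-8\pi^2qt^2}.
\]
It follows that $\frac1q\log\int e^{qav}d\sigma_q\le\frac{1+\eps}{32\pi^2}a^2+C_\eps$ for all $a\ge0$.

Now use a chart in which $g(x)$ is Euclidean. If $x\in\pa M$, take a Fermi chart and extend $f$ evenly, which doubles the energy. The Euclidean norms satisfy $\|\nabla^2f\|_{L^2}=\|\Delta f\|_{L^2}$ and $\|\nabla f\|_{L^2}\le Cr\|\nabla^2f\|_{L^2}$. So the Euclidean and Riemannian energies of $f$ differ by a factor $1+O(r)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $u_k\in\cH_0$ satisfy $\Pi u_k=0$, $J(u_k)\to-\infty$ and $\fp_{u_k}\rightharpoonup\fp$. Then
\[
\sum_{x\in\supp\fp}\varrho(x)\le\kappa .
\]
In particular $\supp\fp$ has at most $K$ points. If it has exactly $K$ points, they all lie on $\pa M$.
\end{lemma}

\begin{proof}
Since $J$ is bounded on bounded sets, $\|u_k\|\to\infty$. We may assume that
\[
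v_k=u_k/\|u_k\|\rightharpoonup v,\qquad |\Delta(v_k-v)|^2dv_g\rightharpoonup\mathfrak e,\qquad \cP(v_k,v_k)\to a>0 .
\]
The lower order terms of $\cP$ are weakly continuous, and $\Pi v=0$. Hence $a=\mathfrak e(M)+\cP(v,v)\ge\mathfrak e(M)$. By \eqref{eq:Jlow},
\[
\liminf_{k\to\infty}\frac{\fn(u_k)}{\|u_k\|^2}\ge\frac a{4\kappa}.
\]

Let $x\in\supp\fp$. Given $\eps$, take $r$ as in Lemma \ref{lem:adams}, and let $v'\in\cH$ be smooth. Put $f_k=\|u_k\|\chi_{x,r}(v_k-v')$. On $B(x,r/8)$ we have $u_k=f_k+O(\|u_k\|)$, and the $\fp_{u_k}$-measure of this ball is bounded below. Therefore
\[
\fn(u_k)\le\frac{1+\eps}{4\varrho(x)}\|f_k\|^2+O(\|u_k\|).
\]
Moreover
\[
\limsup_{k\to\infty}\frac{\|f_k\|}{\|u_k\|}\le\mathfrak e\big(\overline{B(x,r)}\big)^{1/2}+C_r\|v-v'\|_{H^2}.
\]
Letting $v'\to v$ and then $r,\eps\to0$, we obtain $a\varrho(x)\le\kappa\,\mathfrak e(\{x\})$. Summing over $x$ gives the inequality. The last two assertions follow from $\kappa<4\pi^2(K+1)$.
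\end{proof}

We now construct test functions that concentrate only on the boundary. Fix a component $\Sigma$ of $\pa M$. Let $\cC_K$ be the compact metrizable space of nonnegative measures $\zeta$ on $\Sigma$ that are sums of at most $K$ atoms and have mass $|\zeta|\le1$. It is the cone over the barycenter space of $\Sigma$.

For $y\in\Sigma$ let $q_y=\beta\big(t^2+d_\Sigma(\bar x,y)^2\big)$. Here $\beta$ is smooth and nondecreasing, equals the identity near $0$, and is constant beyond a small value. We extend $q_y$ to $M$ by this constant. Then $q_y\in\cH$ is smooth and comparable to $d(\cdot,y)^2$.

Let $\Lambda\ge1$, and write $\zeta=|\zeta|\sum_jt_j\delta_{y_j}$ with $\sum_jt_j=1$. Put $\lambda=\Lambda|\zeta|$ and
\[\varphi=\frac14\log\sum_j\frac{t_j}{(1+\lambda^2q_{y_j})^4},\qquad \Phi(\zeta,w)=\varphi-\bar\varphi+w\quad\text{for }w\in E,
\]
with $\varphi=0$ if $\zeta=0$. The map $\Phi:\cC_K\times E\to\cH_0$ is continuous. Test functions of this type were introduced in \cite{DM}.

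\begin{lemma}\label{lem:test}
There are $c,C>0$, independent of $\Lambda$, $\zeta$ and $w$, such that $\|\varphi-\bar\varphi\|_{L^2}\le C$ and
\[
J(\Phi(\zeta,w))\le-c\log(1+\lambda)-c|w|^2+C .
\]
\end{lemma}

\begin{proof}
Write $\bar\lambda=1+\lambda$, $\rho_j=\bar\lambda^{-1}+d(\cdot,y_j)$ and $\rho=\min_j\rho_j$. If $\zeta=0$, use any single point $y_1\in\Sigma$ with $t_1=1$. Since $1+\lambda^2q_{y_j}$ is comparable to $\bar\lambda^2\rho_j^2$, we have $|\varphi+2\log\bar\lambda|\le C+2|\log\rho|$. Hence
\begin{equation}\label{eq:easy}
\|\varphi-\bar\varphi\|_{L^2}\le C,\qquad \ell(\varphi)=-2\kappa\log\bar\lambda+O(1),\qquad W(\varphi+w)\ge c\bar\lambda^{-4}e^{-C|w|}.
\end{equation}
Since $w$ is a combination of eigenfunctions, we also have $|\cP(\varphi,w)|\le C|w|$ and $\cP(w,w)\le-c|w|^2$.

\smallskip
\noindent\emph{Step 1. For every $\eps>0$, $\cP(\varphi,\varphi)\le(16\pi^2K+\eps)\log\bar\lambda+C_\eps$.}

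Put $\varphi_i=-\log(1+\lambda^2q_{y_i})$ and $\theta_i=t_ie^{4(\varphi_i-\varphi)}$, so that $\sum_i\theta_i=1$. Then $\nabla\varphi=\sum_i\theta_i\nabla\varphi_i$ and
\[
\Delta\varphi=\sum_i\theta_i\Delta\varphi_i+4\Big(\sum_i\theta_i|\nabla\varphi_i|^2-\Big|\sum_i\theta_i\nabla\varphi_i\Big|^2\Big).
\]
Thus $|\nabla\varphi|\le C/\rho$ and $|\Delta\varphi|\le C/\rho^2$. In particular, the lower order terms of $\cP(\varphi,\varphi)$ are bounded.

Fix a large number $b$. For $x\in M$, let $y_j$ be a nearest atom and $d=d(x,y_j)$. Call $x$ good if $b/\bar\lambda\le d\le1/b$ and no distance $d(y_i,y_j)$ lies in $[d/b,bd]$. The integral of $\rho^{-4}$ over the points that are not good is at most $C_b$.

Let $x$ be good, and let $o(1)$ denote errors that are uniformly small as $b\to\infty$. If $d(y_i,y_j)<d/b$, then
\[
d\,\nabla\varphi_i=-2e+o(1),\qquad d^2\Delta\varphi_i=-4+o(1),
\]
where the unit vector $e$ does not depend on $i$. For the other indices both quantities are $o(1)$. If $\theta\in[0,1]$ is the sum of the $\theta_i$ over the first group, then
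\[
d^2|\Delta\varphi|=|16\theta(1-\theta)-4\theta|+o(1)\le4+o(1).
\]
Half of the unit sphere of $\R^4$ has area $\pi^2$. So the good points contribute at most $(16\pi^2K+o(1))\log\bar\lambda$ to $\int(\Delta\varphi)^2$, and Step 1 follows.

\smallskip
\noindent\emph{Step 2. $S(\varphi+w)^4\le C(1+|w|)^{3/2}\,W(\varphi+w)^3$.}

Put $f_j=e^{\varphi_j+w}$, $r=r_0^2/(1+|w|)$ and $\delta=r^{1/2}$. We have $e^{4(\varphi+w)}=\sum_jt_jf_j^4$ and $e^{3(\varphi+w)}\le\sum_jt_j^{3/4}f_j^3$. So it suffices to prove that
\begin{equation}\label{eq:iso}
\int_{\pa M}f_j^3\le C\delta^{-3/4}\Big(\int_Mf_j^4\Big)^{3/4}.
\end{equation}

On $B(y_j,r)$ we have $w=w(y_j)+O(1)$. There the boundary integral of $e^{3\varphi_j}$ is at most $C\min\{r,\bar\lambda^{-1}\}^3$, and the volume integral of $e^{4\varphi_j}$ is at least $c\min\{r,\bar\lambda^{-1}\}^4$. This gives \eqref{eq:iso} for the part of $\pa M$ inside the ball.

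For $x\in A:=\pa M\setminus B(y_j,r)$, let $l(x)=\frac12\min\{d(x,y_j),\delta\}$. Since $\pa_\nu w=0$, the function $w$ changes by at most $C|w|\delta^2\le C$ along the normal segment of length $l(x)$ starting at $x$. So $f_j$ changes by a bounded factor along this segment, and $\int_Al\,f_j^4\le C\int_Mf_j^4$. Also
\[
\int_Al^{-3}\le C\big(\delta^{-3}+\log(1/r)\big)\le C\delta^{-3}.
\]
H\"older's inequality completes the proof of \eqref{eq:iso}.

\smallskip
Inserting \eqref{eq:easy} and the two steps into \eqref{eq:Jup}, we obtain
\[
J(\Phi(\zeta,w))\le-(4\kappa-16\pi^2K-\eps)\log\bar\lambda-c|w|^2+C_\eps(1+|w|)^{3/2}.
\]
Since $\kappa>4\pi^2K$, the lemma follows for small $\eps$.
\end{proof}

It remains to show that these test functions link with a set on which $J$ is bounded below. Choose distinct points $p_1,\dots,p_K\in\Sigma$, with disjoint Fermi charts $U_j$ centered at them. Let $\chi_j$ be continuous cut-offs with compact support in $U_j$, equal to $1$ near $p_j$. Define
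\[
\Theta=(\chi_j,\ \chi_j\bar x)_{j=1}^K:M\to\R^{4K},\qquad \theta^*=\Big(\frac1{2K},\ 0\Big)_{j=1}^K\in\R^{4K}.
\]
Call a nonnegative measure \emph{light} if its support has fewer than $K$ points, or consists of exactly $K$ points of $\pa M$. For light measures $\zeta$,
\begin{equation}\label{eq:moment}
\int\Theta\,d\zeta=\theta^*\quad\Longleftrightarrow\quad\zeta=\zeta^*:=\frac1{2K}\sum_{j=1}^K\delta_{p_j}.
\end{equation}
Indeed, the equations force an atom in each $U_j$. Hence there is exactly one in each, and it lies on the boundary. Its tangential coordinates vanish, so it is at $p_j$. In particular, no light probability measure satisfies \eqref{eq:moment}. When $K=0$ the factor $\R^{4K}$ is omitted, and $\zeta^*=0$.

Put $N=4K+I$, and define $\Xi:\cH_0\to\R^{4K}\times E\cong\R^N$ by
\[
\Xi(u)=\Big(\int\Theta\,d\fp_u-\theta^*,\ \Pi u\Big).
\]
For $R>0$ let
\[
X=\cC_K\times\{w\in E:|w|\le R\},\qquad X_0=\{(\zeta,w)\in X:|\zeta|=1\text{ or }|w|=R\}.
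\]
The space $X$ is a finite union of manifolds with corners of dimension at most $N$, according to the number of atoms. By the sum theorem \cite{HW}, its covering dimension is at most $N$.

\begin{proposition}\label{prop:link}
There is $L$ such that $J\ge-L$ on $\Xi^{-1}(0)$. If $R$ and then $\Lambda$ are chosen large enough, then $J\circ\Phi\le-L-2$ on $X_0$, and every continuous map $\gamma:X\to\cH_0$ with $\gamma=\Phi$ on $X_0$ meets $\Xi^{-1}(0)$.
\end{proposition}

\begin{proof}
Suppose that $J(u_k)\to-\infty$ with $\Xi(u_k)=0$. By Lemma \ref{lem:conc}, a weak limit of $\fp_{u_k}$ is a light probability measure satisfying \eqref{eq:moment}. This is impossible, so $L$ exists. The bound on $X_0$ follows from Lemma \ref{lem:test}. If $N=0$, the last assertion is trivial, so let $N\ge1$.

\smallskip
\noindent\emph{Step 1. Reduction to a model map.} Let $\Xi_0(\zeta,w)=\big(\int\Theta\,d\zeta-\theta^*,\,w\big)$. We claim that $(1-s)\,\Xi\circ\Phi+s\,\Xi_0$ does not vanish on $X_0$ for $s\in[0,1]$.

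Its second component is $w+(1-s)\Pi(\varphi-\bar\varphi)$. By Lemma \ref{lem:test}, this is nonzero for $|w|=R$ if $R$ is large, whatever $\Lambda$ is. Fix such an $R$.

Suppose that the first component vanishes at points with $|\zeta|=1$, along a sequence $\Lambda\to\infty$. We may assume that the atoms of $\zeta$ converge. For $u=\varphi+w$ we have $e^{4\fn(u)}\ge W(u)\ge c\Lambda^{-4}$, while $e^u\le C\Lambda^{-2}$ away from the limits of the atoms. Hence $(1-s)\fp_u+s\zeta$ converges to a probability measure supported in at most $K$ points of $\Sigma$. This contradicts \eqref{eq:moment}, and the claim follows.

Two maps into $\R^N$ that agree on $X_0$ are linearly homotopic relative to $X_0$. So $\Xi\circ\gamma$ and $\Xi_0$ are homotopic as maps of pairs $(X,X_0)\to(\R^N,\R^N\setminus0)$.

\smallskip
\noindent\emph{Step 2. The model map is essential.} We use Alexander--Spanier cohomology with coefficients in $\mathbb Z_2$. Let $O\subset X\setminus X_0$ be the open set where $\zeta$ has exactly $K$ atoms. It is an $N$-dimensional manifold.

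By \eqref{eq:moment}, the only zero of $\Xi_0$ is $z^*=(\zeta^*,0)\in O$. Near $z^*$, use as coordinates the masses $a_j$ and positions $\bar x_j$ of the atoms. Then $\Xi_0$ reads $(a_j,\bar x_j,w)\mapsto(a_j-\frac1{2K},\,a_j\bar x_j,\,w)$, so it is a local homeomorphism. The map $\Xi_0^*$ factors as
\[
H^N(\R^N,\R^N\setminus0)\to H^N(X,X\setminus z^*)\to H^N(X,X\setminus O)\to H^N(X,X_0).
\]
The first arrow is an isomorphism, by excision. The second is the natural map $H^N(O,O\setminus z^*)\to H^N_c(O)$, which is injective for any $N$-manifold with $\mathbb Z_2$ coefficients. The kernel of the third is the image of $H^{N-1}(X\setminus O,X_0)$. This group vanishes, because $(X\setminus O)\setminus X_0$ consists of configurations with fewer than $K$ atoms and has dimension at most $N-4$.

Thus $(\Xi\circ\gamma)^*=\Xi_0^*\ne0$, and $\Xi\circ\gamma$ must have a zero.
\end{proof}

\section{Existence of solutions}\label{sec:ex}

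Fix $R$, $\Lambda$ and $L$ as in Proposition \ref{prop:link}. On $\cH_0$ let $J_\tau=J+\tau\|\cdot\|^2$, and define
\[
\cG=\{\gamma\in C(X,\cH_0):\gamma=\Phi\text{ on }X_0\},\qquad \mathbf c(\tau)=\inf_{\gamma\in\cG}\max_XJ_\tau\circ\gamma .
\]
By Proposition \ref{prop:link} and the compactness of $X_0$, there is $\tau_0>0$ such that
\[
\mathbf c(\tau)\ge-L,\qquad J_\tau\circ\Phi\le-L-1\ \text{ on }X_0,\qquad\text{for }0\le\tau\le\tau_0 .
\]
If $N=0$, then $X$ is a point, $X_0$ is empty and $\mathbf c(\tau)=\inf J_\tau$.

The gradient of $J_\tau$ is $2(1+\tau)$ times the identity plus a compact map. This follows from Lemma \ref{lem:adams}, Rellich's theorem, and the boundedness of $t(u)$ on bounded sets. So bounded Palais--Smale sequences have convergent subsequences.

We need critical points with controlled index. The next lemma is a variant of results in \cite{LaS,FG}, and we prove it in the form required here.

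\begin{lemma}\label{lem:morse}
Fix $\tau\in[0,\tau_0]$, and write $f=J_\tau$ and $\mathbf c=\mathbf c(\tau)$. Suppose that there are $\gamma_n\in\cG$ such that $\max f\circ\gamma_n\to\mathbf c$ and the sets $A_n=\gamma_n(X)\cap\{f\ge\mathbf c\}$ are uniformly bounded. Then $f$ has a critical point of Morse index at most $N$.
\end{lemma}

\begin{proof}
Call such a sequence admissible, and let $A_\infty$ be the set of subsequential limits of points of $A_n$. It is closed and bounded, and $f=\mathbf c$ on it.

\smallskip
\noindent\emph{Step 1. For every admissible sequence, $A_\infty$ contains a critical point.}

Otherwise, by the compactness of bounded Palais--Smale sequences, there is $\delta>0$ such that, for large $n$,
\[
\|f'(u)\|\ge\delta\quad\text{whenever }\operatorname{dist}(u,A_n)\le\delta\text{ and }|f(u)-\mathbf c|\le\delta .
\]
The quantitative deformation lemma \cite[Lemma 2.3]{Wi} then gives, for large $n$, a deformation that does not increase $f$, fixes $\Phi(X_0)$, and takes $A_n$ below the level $\mathbf c$. This contradicts the definition of $\mathbf c$.

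\smallskip
\noindent\emph{Step 2. Let $z$ be a critical point at level $\mathbf c$ of index greater than $N$. It has an open neighborhood $U_z$ such that any admissible sequence can be replaced by one whose limit set lies in $A_\infty\setminus U_z$.}

Let $Y$ be a subspace of dimension $N+1$ on which $f''(z)$ is negative definite. Near $z$ we have $f''\le-2\delta$ on $Y$, for some $\delta>0$. For small $v\in Y^\perp$, the implicit function theorem gives a point $e(v)\in Y$, depending continuously on $v$, at which $f(z+v+\cdot)|_Y$ is critical. Write nearby points as $z+v+e(v)+\xi$ with $\xi\in Y$. Choose $\eps$ so small that these coordinates and the concavity are valid on $\{\|v\|\le2\eps,\ \|\xi\|\le2\eps\}$, and that this set does not meet $\Phi(X_0)$.

Let $\beta$ be a continuous function with values in $[0,1]$, equal to $1$ on $[0,\eps]$ and to $0$ on $[\frac32\eps,\infty)$. Define
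\[
\pi(v,\xi)=\Big(v,\ \max\{\|\xi\|,\eps\beta(\|v\|)\}\frac\xi{\|\xi\|}\Big)
\]
where $\|\xi\|<\eps\beta(\|v\|)$, and let $\pi$ be the identity elsewhere. The map $\pi$ is defined and continuous outside $Z_0=\{\xi=0,\ \|v\|\le\frac32\eps\}$. Its image avoids $U_z=\{\|v\|<\eps,\ \|\xi\|<\eps\}$. By concavity,
\begin{equation}\label{eq:drop}
f(\pi u)\le f(u)-\delta\|\pi u-u\|^2 .
\end{equation}

Since $\dim X\le N$, a continuous map from a closed subset of $X$ to $Y$ can be uniformly approximated by maps that omit $0$; see \cite[Chapter VI]{HW}. We can therefore perturb the $\xi$-component of $\gamma_n$ near $\gamma_n^{-1}(Z_0)$ so that $\gamma_n$ avoids $Z_0$. As $X$ is compact, the perturbation can be taken so small that $\max f\circ\gamma_n$ grows by at most $1/n$, and that the new set $A_n$ lies within distance $1/n$ of the old one.

Now replace $\gamma_n$ by $\pi\circ\gamma_n\in\cG$. By \eqref{eq:drop}, each point of its image with $f\ge\mathbf c$ has the form $\pi u$, with $u\in A_n$ and $\|\pi u-u\|=o(1)$. So the new sequence is admissible, and its limit set lies in $A_\infty\setminus U_z$.

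\smallskip
The critical points in $A_\infty$ form a compact set. If all of them had index greater than $N$, we could cover them by finitely many sets $U_z$ and apply Step 2 to each in turn. The resulting admissible sequence would contradict Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Struwe's monotonicity argument \cite{St}. The function $\mathbf c$ is nondecreasing, so it is differentiable at almost every $\tau\in(0,\tau_0)$. Fix such a $\tau$. Let $\tau_n\downarrow\tau$, and choose $\gamma_n\in\cG$ with
\[
\max_XJ_{\tau_n}\circ\gamma_n\le\mathbf c(\tau_n)+(\tau_n-\tau).
\]
Then $\max J_\tau\circ\gamma_n\to\mathbf c(\tau)$. If $u\in\gamma_n(X)$ and $J_\tau(u)\ge\mathbf c(\tau)$, then
\[
\|u\|^2=\frac{J_{\tau_n}(u)-J_\tau(u)}{\tau_n-\tau}\le\mathbf c'(\tau)+2
\]
for large $n$. By Lemma \ref{lem:morse}, $J_\tau$ has a critical point $v$ of index at most $N$.

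The function $u=v+t(v)$ is a critical point of $\cI_\tau$. If $\phi$ is $\cI_\tau''(u)$-orthogonal to the constants, then
\[
\cI_\tau''(u)[\phi,\phi]=J_\tau''(v)[\phi-\bar\phi,\phi-\bar\phi].
\]
Such functions form a hyperplane complementary to the constants, so $u$ has index at most $N+1$.

We thus have critical points of $\cI_{\tau_k}$ with bounded index, along a sequence $\tau_k\to0$. By Theorem \ref{thm:cpt}, a subsequence converges to a smooth solution of \eqref{eq:main}.
\end{proof}

\end{document}
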